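\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\h}{\mathrm h}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\vd}{\mathrm{vd}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\ob}{\mathrm{ob}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
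\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Periodic complexes and Seiberg--Witten duality]{Koszul $2$-periodic complexes and Seiberg--Witten duality in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Kiem proved the conjecture of D\"urr, Kabanov and Okonek on the Poincar\'e invariants of complex projective surfaces. Their proof uses cosection localization, which fails in positive characteristic.

We settle the algebraic part of the conjecture in every characteristic. A Koszul $2$-periodic complex yields a wall-crossing and duality formula for the virtual structure sheaves of the Hilbert schemes of curves on any smooth projective surface. The duality holds when $\chi(\cO_S)+\dim\Pic(S)>1$. Under the original hypothesis $p_g>0$ it holds modulo the characteristic, but it can fail integrally. We also prove that cosection localization holds modulo the characteristic.
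\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{DKO}, D\"urr, Kabanov and Okonek define the Poincar\'e invariants of a complex projective surface $S$ from the virtual classes of its Hilbert schemes of curves $H_\beta$. They conjecture that these are the Seiberg--Witten invariants. For $p_g=0$ they prove a wall-crossing formula relating $H_\beta$ and $H_{K-\beta}$, where $K$ is the canonical class. For $p_g>0$ the conjecture predicts that the two spaces have the same invariants up to sign. They reduce the whole conjecture to one case of this duality,
\begin{equation}\label{eq:DKO}
\deg\,[H_K]^{\vir}=(-1)^{\chi(\cO_S)}
\end{equation}
for minimal surfaces of general type with $p_g>0$. Chang and Kiem \cite{CK} proved \eqref{eq:DKO} using the cosection localization of Kiem and Li \cite{KL}.

The wall-crossing formula, the duality and \eqref{eq:DKO} make sense in any characteristic. To our knowledge they have not been established in characteristic $p$. There a surface need not lift to characteristic zero, its Picard scheme can be nonreduced, and a surjective cosection does not force a virtual class to vanish (Example \ref{ex:cosection}). In this paper we determine the correct statement and prove it for every surface, in $K$-theory and in rational Chow groups.

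Let $S$ be a smooth connected projective surface over an algebraically closed field. Put
\[
q=\dim\Pic(S),\qquad e=\chi(\cO_S)-1+q=p_g-\bigl(h^1(\cO_S)-q\bigr).
\]
Then $0\le e\le p_g$, and $e=p_g$ exactly when $\Pic(S)$ is reduced. Fix $\beta\in\NS(S)$, let $P=\Pic^\beta(S)$, and let $E$ be the derived pushforward to $P$ of a Poincar\'e bundle. Its rank is $r=\chi(\cO_S)+\beta(\beta-K)/2$. The schemes $H^+=H_\beta$ and $H^-=H_{K-\beta}$ have natural maps $\rho^\pm$ to $P$ and tautological bundles $\cO(1)$, with first Chern class $\zeta$. Set
\[
\bigl(\cO_P^{\vir},[P]^{\vir}\bigr)=
\begin{cases}
([\cO_P],[P])&\text{if }e=0,\\
(0,0)&\text{if }e>0.
\end{cases}
\]
We write $S^n$ for the symmetric power operation in $K$-theory, with $S^n=0$ for $n<0$. Section \ref{sec:setup} gives the remaining definitions.

\begin{thm}\label{thm:main}
For every $n\in\Z$, the following holds in the Grothendieck group of coherent sheaves on $P$:
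\begin{equation}\label{eq:main}
\rho^+_*\cO^{\vir}_{H^+}(n)-S^n(E^\vee)\,\cO^{\vir}_P
=(-1)^r\det E\cdot\Bigl(\rho^-_*\cO^{\vir}_{H^-}(-n-r)-S^{-n-r}(E)\,\cO^{\vir}_P\Bigr).
\end{equation}
For every $i\ge0$, the following holds in $A_*(P)_\Q$:
\begin{equation}\label{eq:chow}
\rho^+_*\bigl(\zeta^i\cap[H^+]^{\vir}\bigr)-(-1)^{r+i}\rho^-_*\bigl(\zeta^i\cap[H^-]^{\vir}\bigr)
=c_{i-r+1}(-E)\cap[P]^{\vir}.
\end{equation}
\end{thm}

When $\beta(\beta-K)=0$, write $\SW(\beta)=\deg[H_\beta]^{\vir}$.

\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}
\item If $e>0$, then $\SW(\beta)=(-1)^{\chi(\cO_S)}\SW(K-\beta)$. In particular \eqref{eq:DKO} holds.
\item If $e>0$ and $\beta(\beta-K)>0$, then $\rho^+_*\cO^{\vir}_{H^+}(n)=0$ for all $n$, and $\rho^+_*(\zeta^i\cap[H^+]^{\vir})=0$ in $A_*(P)_\Q$ for all $i$.
\item If $e>0$ and $S$ is minimal of general type, then $\SW(\beta)\ne0$ exactly for $\beta=0$ and $\beta=K$.
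\item If $e=0$ and $p_g>0$, then the characteristic $p$ is positive, and the identity in {\rm(1)} holds modulo $p$.
\item In characteristic $5$ there are minimal surfaces of general type with $p_g>0$ for which \eqref{eq:DKO} is false.
\end{enumerate}
\end{cor}

Here is the reason for the theorem. Consider triples $(L,s,t)$ with $s\in H^0(L)$ and $t\in H^0(K\otimes L^{-1})$, subject to $st=0$. Since $S$ is integral, either $s=0$ or $t=0$. So the space of triples is the union of a cone over $H^+$ and a cone over $H^-$, which meet along $P$. This union supports a single $\mathbb G_m$-equivariant Koszul $2$-periodic complex. The complex computes $\cO^{\vir}_{H^+}$ where $s\ne0$, it computes $\cO^{\vir}_{H^-}$ where $t\ne0$, and its restriction to $s=t=0$ is a multiple of $\cO_P^{\vir}$. Comparing these three descriptions gives \eqref{eq:main}.

\subsection{Plan of the paper and earlier work}

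Section \ref{sec:K} collects facts about Koszul $2$-periodic complexes. Polishchuk and Vaintrob \cite{PV} used such complexes to localize Euler classes, and Chiodo \cite{Ch} did so in $K$-theory. Lemma \ref{lem:pfield} is an elementary model of the $p$-field comparison of Chang and Li \cite{CL}, in the $K$-theoretic form of Oh and Sreedhar \cite[\S4]{OS}. The exchange of a section and a cosection in \eqref{eq:swap} is also used in \cite{KO,OS}. Lemma \ref{lem:fulton} is Thomas's version \cite{Th} of Siebert's formula \cite{Si}. We include proofs because we need these facts in all characteristics.

Section \ref{sec:three} proves \eqref{eq:main} for an abstract three-term complex. Section \ref{sec:surfaces} constructs such a complex over the possibly nonreduced Picard scheme and deduces the results above. The equation $st=0$ comes from Witten's analysis of the monopole equations on a K\"ahler surface \cite{Wi}. A recent algebraic treatment of the $PU(r)$ monopole equations is \cite{Mon}. Over $\mathbb C$, formula \eqref{eq:chow} for $p_g=0$ is the wall-crossing formula of \cite{DKO}, and its image in homology for $p_g>0$ follows from \cite{DKO,CK}. Our proof uses neither of those results.

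Section \ref{sec:cosection} shows that the localization theorem of \cite{KL} holds modulo $p$ in characteristic $p$, and that it cannot be improved to an integral statement.

\section{Periodic complexes in \texorpdfstring{$K$}{K}-theory}\label{sec:K}

\subsection{Conventions and notation}

The ground field $k$ is algebraically closed, of any characteristic. Moduli and ambient schemes are quasi-projective over $k$. We write $G_0(M)$ and $K^0(M)$ for the Grothendieck groups of coherent sheaves and of vector bundles. By d\'evissage, a coherent sheaf supported on a closed subscheme $M$ has a class in $G_0(M)$. Pushforwards in $G_0$ are derived. The bundle $\PP(F)$ parametrizes lines in $F$.

For $\xi\in K^0$ put $\lambda_z(\xi)=\sum_j\Lambda^j(\xi)z^j$ and $S_z(\xi)=\lambda_{-z}(\xi)^{-1}=\sum_jS^j(\xi)z^j$. A bundle $F$ of rank $a$ satisfies
\begin{equation}\label{eq:lambda}
\lambda_{-1/z}(F)=(-z)^{-a}\det F\cdot\lambda_{-z}(F^\vee).
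\end{equation}

If a $2$-periodic complex $C$ has coherent cohomology supported on $M$, set
\[
\h(C)=[H^{\mathrm{even}}(C)]-[H^{\mathrm{odd}}(C)]\in G_0(M).
\]
The six-term cohomology sequence shows that $\h$ is additive in short exact sequences.

\subsection{Koszul complexes}

Let $\sigma$ be a section of a bundle $F$ and $\alpha$ a section of $F^\vee$, with $\langle\alpha,\sigma\rangle=0$. The associated Koszul $2$-periodic complex is
\[
\{\alpha,\sigma\}=(\Lambda^\bullet F^\vee,\ \alpha\wedge+\iota_\sigma),
\]
graded by parity. The components of $\sigma$ and $\alpha$ act null-homotopically on it. The homotopies are exterior multiplications and contractions, respectively. Hence the cohomology is a module over the common zero scheme of $\sigma$ and $\alpha$.

If the base $B$ is smooth, the zero scheme $M$ of $\sigma$ has a perfect obstruction theory with virtual tangent class $T^{\vir}=T_B-F$, and $\cO^{\vir}_M=\h\{0,\sigma\}$.

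\begin{lem}\label{lem:pfield}
Let $B$, $F$, $\sigma$ and $M$ be as above, with $B$ smooth. Let $\phi:F\to G$ be a map of bundles which is surjective along $M$ and satisfies $\phi(\sigma)=0$. Near $M$, regard $\sigma$ as a section of $F'=\ker\phi$, and use this section to define $\cO_M^{\vir}$. Let $t$ be the tautological section on the total space of $G^\vee$. Then the pushforward of $\{\phi^\vee t,\sigma\}$ to $B$ has coherent cohomology supported on $M$, and
\[
\h\{\phi^\vee t,\sigma\}=(-1)^{\operatorname{rank}G}(\det G)^{-1}\cO^{\vir}_M .
\]
\end{lem}

\begin{proof}
The complex is exact off $M$, so we may assume that $\phi$ is surjective. Its terms $\Sym^jG\otimes\Lambda^iF^\vee$ form a double complex with total degree $2j-i$. Each total degree contains finitely many terms.

Locally $F^\vee=G^\vee\oplus F'^\vee$. The differential $\phi^\vee t\wedge$ is then the Koszul differential of the fibre coordinates, tensored with $\Lambda^\bullet F'^\vee$. Its cohomology is therefore the globally defined subbundle
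\[
\det G^\vee\otimes\Lambda^\bullet F'^\vee\subset\Sym^0G\otimes\Lambda^\bullet F^\vee .
\]
Since $\iota_\sigma$ kills $G^\vee$, this subbundle is a subcomplex. Its differential is, up to sign, contraction with $\sigma\in\Gamma(F')$. The quotient double complex is exact for $\phi^\vee t\wedge$, so the inclusion is a quasi-isomorphism.
\end{proof}

\subsection{Virtual structure sheaves}

Let $M$ have a perfect obstruction theory \cite{BF}, and let $M\subset Y$ be a closed embedding in a smooth scheme, with ideal $I$. We may represent the obstruction theory by a chain map
\[
[U^{-1}\to U^0]\longrightarrow[I/I^2\to\Omega_Y|_M]
\]
with $U^{-1}$ and $U^0$ locally free. Write $U_1$ and $U_0$ for their duals. There is a cone $C\subset U_1$ and an exact sequence of cones
\begin{equation}\label{eq:cones}
0\to T_Y|_M\to C_{M/Y}\times_M U_0\to C\to0 .
\end{equation}
By definition $[M]^{\vir}=0^!_{U_1}[C]$ and $\cO^{\vir}_M=\sum_i(-1)^i[\Tor_i^{U_1}(\cO_C,\cO_M)]$.

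\begin{lem}[\cite{Th}]\label{lem:fulton}
The series
\[
\lambda_{-z}\bigl(\Omega_Y|_M-(T^{\vir})^\vee\bigr)\sum_{j\ge0}[I^j/I^{j+1}]z^j\in G_0(M)[[z]]
\]
is a polynomial, and its value at $z=1$ is $\cO_M^{\vir}$. In particular, $\cO^{\vir}_M$ depends only on $M$ and on $T^{\vir}\in K^0(M)$.
\end{lem}

\begin{proof}
Let $c(z)$ be the series of classes of the graded pieces of $\cO_C$. By \eqref{eq:cones}, the graded algebra of $C_{M/Y}\times_MU_0$ has a filtration with associated graded $\cO_C\otimes\Sym\Omega_Y|_M$. Thus
\[
S_z(U^0)\sum_j[I^j/I^{j+1}]z^j=S_z(\Omega_Y|_M)\,c(z),
\]
and the series in the statement equals $\lambda_{-z}(U^{-1})c(z)$. By the Koszul resolution of the zero section of $U_1$, this is the alternating sum of the series of the graded coherent sheaves $\Tor_i^{U_1}(\cO_C,\cO_M)$.
\end{proof}

\section{Three-term complexes}\label{sec:three}

\begin{defn}\label{def:datum}
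A \emph{three-term datum} consists of a smooth scheme $A$, a bundle $V$ with a section $f$, bundles $E^0,E^1,E^2$, and maps
\[
E^0\xrightarrow{d_0}E^1\xrightarrow{d_1}E^2,\qquad \eta:E^0\otimes V\to E^2,
\qquad\text{such that}\quad d_1d_0=\eta(-,f).
\]
Let $P$ be the zero scheme of $f$. The datum is \emph{nondegenerate} if, for every closed point $x\in P$ and all nonzero $s\in\ker d_0(x)$ and $t\in\ker d_1^\vee(x)$, the functional $\langle t,\eta(s,-)\rangle$ on $V_x$ is nonzero.
\end{defn}

Fix a nondegenerate datum. Put $r_i=\operatorname{rank}E^i$, $E=E^0-E^1+E^2$, $r=r_0-r_1+r_2$ and $\cO_P^{\vir}=\h\{0,f\}$.

Let $s$ be the tautological section of $E^0(1)$ on $\PP(E^0)$. Define $H^+$ as the zero scheme of the section $(f,d_0s)$ of $V\oplus E^1(1)$. This section is killed by
\begin{equation}\label{eq:phi}
\phi:V\oplus E^1(1)\to E^2(1),\qquad \phi(v,a)=d_1a-\eta(s,v).
\end{equation}
Nondegeneracy says exactly that $\phi$ is surjective along $H^+$. As in Lemma \ref{lem:pfield}, we obtain a perfect obstruction theory on $H^+$ with
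\begin{equation}\label{eq:Tmodel}
T^{\vir}_{H^+}=T_A-V+E(1)-\cO .
\end{equation}
Transposing $d_0$, $d_1$ and $\eta$ gives a nondegenerate datum $E^{2\vee}\to E^{1\vee}\to E^{0\vee}$. It defines $H^-\subset\PP(E^{2\vee})$ in the same way. Let $\rho^\pm:H^\pm\to P$ be the projections.

\begin{thm}\label{thm:datum}
Formula \eqref{eq:main} holds for every nondegenerate three-term datum.
\end{thm}

\begin{proof}
We work with series in $z$ and $z^{-1}$ with coefficients in $G_0(P)$. They may be infinite in both directions, and they form a module over $K^0(P)[z^{\pm1}]$. Put
\[
\Pi^\pm=\sum_{n\in\Z}\rho^\pm_*\cO^{\vir}_{H^\pm}(n)\,z^{\pm n},\qquad
u=(-z)^{r_2}(\det E^2)^{-1},\qquad w=(-z)^{-r}\det E .
\]
Formula \eqref{eq:main} is the coefficient of $z^n$ in
\begin{equation}\label{eq:series}
\Pi^+-w\,\Pi^-=\bigl(S_z(E^\vee)-w\,S_{1/z}(E)\bigr)\cO^{\vir}_P .
\end{equation}

\emph{Step 1: the complex.} Let $R=\Sym_{\cO_A}(E^{0\vee}\oplus E^2)$. Its spectrum carries tautological sections $s$ of $E^0$ and $t$ of $E^{2\vee}$. Put $\mu=\langle t,\eta(s,-)\rangle$, a section of $V^\vee$. The identity $d_1d_0=\eta(-,f)$ allows us to form
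\[
\cK=\{(-\mu,d_1^\vee t),(f,d_0s)\},\qquad\text{with underlying module}\quad
R\otimes\Lambda^\bullet V^\vee\otimes\Lambda^\bullet E^{1\vee}.
\]
Give $E^{0\vee}$ and $E^{1\vee}$ weight $1$, give $E^2$ weight $-1$, and give $V^\vee$ weight $0$. The differential preserves weights.

Let $M$ be either cohomology module of $\cK$. It is a finitely generated graded $R$-module killed by the ideal of $P$. By nondegeneracy its support lies in $\{s=0\}\cup\{t=0\}$. So if $\mathfrak a$ and $\mathfrak b$ are the ideals generated by $E^{0\vee}$ and $E^2$, then $\mathfrak a^N\mathfrak b^NM=0$ for some $N$. It follows that $\mathfrak a^NM$ is finitely generated over $\Sym E^{0\vee}$, and that $M/\mathfrak a^NM$ is finitely generated over $\Sym E^2$. In particular every weight piece $M_n$ is coherent on $P$. We may therefore define
\[
\Xi=\sum_{n\in\Z}\h(\cK_n)z^n .
\]

\emph{Step 2: large positive weights.} For $n\gg0$ we have $M_n=(\mathfrak a^NM)_n$. Let $\widetilde M$ be the sheaf on $\PP(E^0)$ associated with the graded $\Sym E^{0\vee}$-module $M$. By Serre's theorems, $[M_n]$ is the pushforward of $[\widetilde M(n)]$ for $n\gg0$.

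Passing to associated sheaves is exact. It takes $\cK$ to the complex of Lemma \ref{lem:pfield} for the map \eqref{eq:phi}, with $G=E^2(1)$. Hence
\[
\h(\cK_n)=(-1)^{r_2}(\det E^2)^{-1}\rho^+_*\cO^{\vir}_{H^+}(n-r_2)\qquad\text{for }n\gg0 .
\]
In other words,
\begin{equation}\label{eq:plus}
\Xi-u\,\Pi^+\in G_0(P)((z^{-1})).
\end{equation}

\emph{Step 3: large negative weights.} Contraction with a top form gives an isomorphism
\begin{equation}\label{eq:swap}
\Lambda^\bullet E^1\otimes\det E^{1\vee}\cong\Lambda^\bullet E^{1\vee}
\end{equation}
of modules over the Clifford algebra of $E^1\oplus E^{1\vee}$. It changes parity by $r_1$ and exchanges exterior multiplication with contraction. It therefore identifies $\cK$ with the complex of the transposed datum, with its weights negated, tensored with $\det E^{1\vee}$ placed in weight and parity $r_1$.

Apply Step 2 to the transposed datum. We find that in sufficiently negative degrees $\Xi$ agrees with
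\[
(-z)^{r_1}(\det E^1)^{-1}\cdot(-z)^{-r_0}\det E^0\cdot\Pi^-=uw\,\Pi^- .
\]
Thus
\begin{equation}\label{eq:minus}
\Xi-uw\,\Pi^-\in G_0(P)((z)).
\end{equation}

\emph{Step 4: restriction to $s=t=0$.} Put $\Delta=\lambda_{-z}(E^{0\vee})\lambda_{-1/z}(E^2)$. Tensor $\cK$ with the Koszul resolution of $\cO_A$ over $R$. Filtering by the degree in this finite resolution shows that the resulting complex has series $\Delta\,\Xi$. Since $\cK$ is locally free over $R$, the same complex is quasi-isomorphic to
\[
\cK\otimes_R\cO_A=\{0,f\}\otimes\Lambda^\bullet E^{1\vee}.
\]
Therefore
\[
\Delta\,\Xi=\lambda_{-z}(E^{1\vee})\,\cO_P^{\vir}.
\]
The Koszul complex of the nowhere vanishing section $s$ on $\PP(E^0)$ is exact, so $\lambda_{-z}(E^{0\vee})\Pi^+=0$. Likewise $\lambda_{-1/z}(E^2)\Pi^-=0$. Consequently both series \eqref{eq:plus} and \eqref{eq:minus} solve the equation
\[
\Delta\,X=\lambda_{-z}(E^{1\vee})\cO_P^{\vir}.
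\]
The element $\Delta$ is invertible in $K^0(P)((z))$ and in $K^0(P)((z^{-1}))$. Solving the equation over each of these rings, and using \eqref{eq:lambda}, gives
\[
\Xi-uw\,\Pi^-=u\,S_z(E^\vee)\cO_P^{\vir},\qquad
\Xi-u\,\Pi^+=uw\,S_{1/z}(E)\cO_P^{\vir}.
\]
Subtracting and dividing by $u$ proves \eqref{eq:series}.
\end{proof}

\section{A comparison for Hilbert schemes of curves}\label{sec:surfaces}

\subsection{Setup}\label{sec:setup}

Let $S$, $\beta$ and $P=\Pic^\beta(S)$ be as in the introduction. Let $\cL$ be a Poincar\'e bundle, and write $\pi$ for projections along $S$. Represent $E=R\pi_*\cL$ by a complex of bundles $E^0\xrightarrow{d_0}E^1\xrightarrow{d_1}E^2$ on the projective scheme $P$.

\medskip\noindent\textbf{Moduli spaces.}
The scheme $H^+=H_\beta$ parametrizes effective divisors of class $\beta$, and $\rho^+(D)=\cO_S(D)$. It is the zero scheme of $d_0s$ in $\PP(E^0)$, and the universal divisor $\mathcal D$ satisfies $\cO(\mathcal D)=\cL(1)$; see \cite{Kl}.

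Define $\rho^-:H^-=H_{K-\beta}\to P$ by $\rho^-(D)=K(-D)$. Serre duality gives $R\pi_*(K\otimes\cL^{-1})=E^\vee[-2]$. So $H^-$ is the zero scheme of $d_1^\vee t$ in $\PP(E^{2\vee})$. These embeddings define $\cO(1)$ on $H^\pm$.

\medskip\noindent\textbf{Obstruction theories.}
As in \cite{DKO}, we use the standard obstruction theory $(R\pi_*\cO_{\mathcal D}(\mathcal D))^\vee$ of a family of divisors. Its virtual dimension is $\vd=\beta(\beta-K)/2$ on both spaces, and
\begin{equation}\label{eq:Thilb}
T^{\vir}_{H^+}=E(1)-\chi(\cO_S),\qquad T^{\vir}_{H^-}=E^\vee(1)-\chi(\cO_S).
\end{equation}
By Lemma \ref{lem:fulton}, these classes determine the virtual structure sheaves.

\medskip\noindent\textbf{An affine model of $P$.}
The scheme $P$ is isomorphic to the group scheme $\Pic^0(S)$. It is therefore a local complete intersection, and its cotangent complex is pulled back from a point \cite[VII.3.1]{Il}. Choose an embedding $P\subset\PP^m$. Then
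\begin{equation}\label{eq:TP}
T_{\PP^m}|_P-N_{P/\PP^m}=q\quad\text{in }K^0(P).
\end{equation}

Let $g:J\to\PP^m$ be a torsor under a vector bundle with $J$ affine \cite{Jo}. Put $\widetilde P=g^{-1}(P)$. The pullback $g^*:G_0(P)\to G_0(\widetilde P)$ is an isomorphism \cite[\S7]{Qu}.

Projective modules lift to \'etale neighbourhoods \cite[Tag 07M5]{St}. So there is an affine scheme $A$, \'etale over $J$ and containing $\widetilde P$ as a closed subscheme, to which the bundles $g^*E^i$ and the normal bundle of $\widetilde P$ extend. Denote the extensions by $E^i$ and $N$, and extend $d_0$ and $d_1$ arbitrarily.

Let $I$ be the ideal of $\widetilde P$ in $A$. Lift $N^\vee\to I/I^2$ to a map $N^\vee\to I$. After shrinking $A$ around $\widetilde P$, this map is surjective. So $\widetilde P$ is the zero scheme of a regular section $f_0$ of $N$. Since $d_1d_0$ vanishes on $\widetilde P$ and $A$ is affine, there is a map $\eta_0:E^0\otimes N\to E^2$ with
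\[
d_1d_0=\eta_0(-,f_0).
\]

\subsection{Obstructions of the Picard scheme}

We now complete these choices to a nondegenerate datum. Let $x\in\widetilde P$ be a closed point, corresponding to a line bundle $L$ on $S$. Write $(B,\fm)$ for the local ring of $A$ at $x$, and put $R=B/I$ and $R'=B/\fm I$. The kernel of $R'\to R$ is $N_x^\vee$. The obstruction to lifting $\cL$ from $S_R$ to $S_{R'}$ is thus a linear map
\[
\ob_x:N_x\to H^2(\cO_S).
\]
The dimension count in the next lemma is classical; compare \cite[Lecture 27]{Mu}.

\begin{lem}\label{lem:ob}
The image $O$ of $\ob_x$ is independent of $x$ and has dimension $h^1(\cO_S)-q$.
\end{lem}

\begin{proof}
Consider a surjection $R_1'\to R_1$ of local $k$-algebras with residue field $k$ and kernel $k$. Let $L_1$ be a line bundle on $S_{R_1}$ which deforms $L$. Its classifying map lifts to $\widetilde P$ through $x$. The resulting map $B\to R_1$ lifts to $R_1'$, because $A$ is smooth. This lift factors through $R'$, so the obstruction to lifting $L_1$ lies in the image of $\ob_x$. Conversely, every element of that image arises in this way, by pushing out $R'$ along a functional on $N_x^\vee$.

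The image is therefore the set of all obstructions to lifting deformations of $L$. Tensoring with $L^{-1}$ identifies it with the corresponding set for $\cO_S$. This proves independence of $x$.

For $v\in N_x$, let $R_v$ be the pushout of $R'$ along $v$. Then $\ob_x(v)=0$ if and only if $\Spec R\to P$ extends to $\Spec R_v$. Since $g$ is smooth, this happens if and only if $R_v\to R$ has a $k$-algebra section. That in turn means that $v$ is the restriction to $I$ of a derivation $B\to k$. So $\ker\ob_x$ is the image of $T_xA\to N_x$, and
\[
\operatorname{rank}\ob_x=\dim T_x\widetilde P-\dim\widetilde P=h^1(\cO_S)-q.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cup}
For $s\in H^0(L)$ and $v\in N_x$, the class of $\eta_0(s,v)$ in $H^2(L)$ is $\ob_x(v)\cup s$.
\end{lem}

\begin{proof}
Let $C$ be a complex of flat $R$-modules. Suppose its terms are lifted to flat $R'$-modules, and its differential is lifted to a map $\tilde d$. Then $\tilde d^2$ induces a map
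\[
H^0(C\otimes k)\to H^2(C\otimes k)\otimes N_x^\vee .
\]
This map is natural for chain maps $a$ which have a termwise lift $\tilde a$. Indeed, $\varepsilon=\tilde d\tilde a-\tilde a\tilde d$ takes values in $N_x^\vee$ times the target, and
\[
\tilde d^2\tilde a-\tilde a\tilde d^2=\tilde d\varepsilon+\varepsilon\tilde d .
\]

Apply this to a quasi-isomorphism from the free complex $E\otimes R$ to the \v Cech complex of $\cL$, for an affine cover of $S_R$ which trivializes $\cL$. For $E\otimes R$ the induced map is given by $\eta_0$. For the \v Cech complex, lift the transition functions to units $\tilde g_{ij}$. On a $0$-cochain $c$ we then have
\[
(\tilde d^2c)_{ijl}=(\tilde g_{ij}\tilde g_{jl}-\tilde g_{il})c_l .
\]
This is cup product with the cocycle $\tilde g_{ij}\tilde g_{jl}\tilde g_{il}^{-1}-1$, which defines $\ob_x$.
\end{proof}

Choose a complement $W$ of $O$ in $H^2(\cO_S)$. By Lemma \ref{lem:ob} it has dimension $e$. Cup product defines a morphism $g^*E\otimes W\to g^*E[2]$ in the derived category of $\widetilde P$. As $\widetilde P$ is affine, this morphism is represented by a map $E^0\otimes W\to E^2$ on $\widetilde P$. Extend it to a map $\eta_1$ on $A$, and put
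\[
V=N\oplus(W\otimes\cO_A),\qquad f=(f_0,0),\qquad\eta=(\eta_0,\eta_1).
\]

\begin{prop}\label{prop:model}
This is a nondegenerate three-term datum. Its three associated schemes are $\widetilde P$ and $\widetilde H^\pm=H^\pm\times_P\widetilde P$. Their virtual structure sheaves are the pullbacks of $\cO_P^{\vir}$ and $\cO^{\vir}_{H^\pm}$.
\end{prop}

\begin{proof}
Let $s\in H^0(L)$ and $t\in H^2(L)^\vee=H^0(K\otimes L^{-1})$ be nonzero. Then $st\in H^0(K)$ is nonzero, because $S$ is integral. By Lemma \ref{lem:cup},
\[
\langle t,\eta(s,(v,v'))\rangle=\langle st,\ob_x(v)+v'\rangle\qquad(v\in N_x,\ v'\in W),
\]
where the right side is the Serre pairing. The elements $\ob_x(v)+v'$ fill $H^2(\cO_S)$. This proves nondegeneracy. The description of the three schemes follows from Section \ref{sec:setup}.

Since $f_0$ is regular, $\h\{0,f\}=\lambda_{-1}(W^\vee)[\cO_{\widetilde P}]$. This equals $[\cO_{\widetilde P}]$ if $e=0$ and vanishes otherwise, as required.

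Let $T_g$ be the relative tangent bundle of $g$. By \eqref{eq:TP}, on $\widetilde P$ we have
\[
T_A-V=T_g+q-e=T_g+1-\chi(\cO_S).
\]
Comparing \eqref{eq:Tmodel} with \eqref{eq:Thilb} gives $T^{\vir}_{\widetilde H^\pm}=g^*T^{\vir}_{H^\pm}+T_g$.

Finally, embed $H^\pm$ in a product $\PP^l\times\PP^m$, using $\rho^\pm$ for the second factor. Flat base change gives an embedding $\widetilde H^\pm\subset\PP^l\times J$. For these embeddings the sheaves $I^j/I^{j+1}$ of Lemma \ref{lem:fulton} correspond under pullback. So do the classes $\Omega_Y-(T^{\vir})^\vee$, since $T_g^\vee$ cancels. That lemma now gives $\cO^{\vir}_{\widetilde H^\pm}=g^*\cO^{\vir}_{H^\pm}$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:datum}, Proposition \ref{prop:model} and flat base change, \eqref{eq:main} holds after applying $g^*$. Since $g^*$ is injective, it holds in $G_0(P)$.

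For \eqref{eq:chow} we use the Riemann--Roch transformation $\tau:G_0\to A_*(-)_\Q$ of \cite[Chapter 18]{Fu}. It commutes with proper pushforward and satisfies
\[
\tau(\cO^{\vir}_M)=\td(T^{\vir})\cap[M]^{\vir}.
\]
This is the virtual Riemann--Roch formula of \cite{FG}, and its proof works in any characteristic. Namely, specialization to the normal cone and \eqref{eq:cones} give $\tau(\cO_C)=\td(U_0)\cap[C]$, and one applies Riemann--Roch to the zero section of $U_1$. By \eqref{eq:TP} we also have $\tau(\cO_P^{\vir})=[P]^{\vir}$.

Let $\mathcal A$ be the $\Q$-algebra generated by the Chern classes of the bundles $E^i$ on $P$. For $G\in\mathcal A[[y]]$ put
\begin{align*}
\Theta(G)={}&\rho^+_*\bigl(G(\zeta)\cap[H^+]^{\vir}\bigr)-(-1)^r\rho^-_*\bigl(G(-\zeta)\cap[H^-]^{\vir}\bigr)\\
&-\Res_{y=0}\Bigl(G(y)\sum_jc_j(-E)y^{-r-j}\,dy\Bigr)\cap[P]^{\vir}.
\end{align*}
The map $\Theta$ is $\mathcal A$-linear and kills all multiples of a sufficiently high power of $y$. We must show that it is zero.

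Let $T(y)\in\mathcal A[[y]]$ be the Todd class of $E$ twisted by a formal line bundle with first Chern class $y$. It is a unit. By \eqref{eq:Thilb},
\[
\ch(\cO(n))\td(T^{\vir}_{H^+})=\exp(n\zeta)T(\zeta),\qquad
\ch\bigl(\det E\otimes\cO(-n-r)\bigr)\td(T^{\vir}_{H^-})=\exp(-n\zeta)T(-\zeta).
\]
Next, $F(z)=\ch S_z(E^\vee)$ is a rational function with coefficients in $\mathcal A$. Its only possible finite pole is $z=1$, and its expansion at infinity is $\ch\bigl((-z)^{-r}\det E\cdot S_{1/z}(E)\bigr)$. By the residue theorem, the coefficient of $z^n$ in its expansion at zero minus that in its expansion at infinity is
\[
-\Res_{z=1}z^{-n-1}F(z)\,dz=\Res_{y=0}\exp(ny)\,T(y)\sum_jc_j(-E)y^{-r-j}\,dy .
\]
Here we substituted $z=\exp(-y)$.

Applying $\tau$ to \eqref{eq:main} therefore gives $\Theta(\exp(ny)T(y))=0$ for all $n$. The series $\exp(ny)$ span $\Q[[y]]$ modulo any power of $y$, and $T$ is a unit. Hence $\Theta=0$. The equation $\Theta(y^i)=0$ is \eqref{eq:chow}.
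\end{proof}

For the corollary we need a standard consequence of the Hodge index theorem.

\begin{lem}\label{lem:hodge}
Suppose that $p_g>0$ and that $H_\beta$ and $H_{K-\beta}$ are both nonempty. Then $\beta(\beta-K)\le0$. If $S$ is minimal of general type, equality forces $\beta=0$ or $\beta=K$.
\end{lem}

\begin{proof}
First let $S$ be minimal. Then $K$ is nef, so $0\le\beta K\le K^2$.

If $K^2>0$, the Hodge index theorem gives $\beta^2\le(\beta K)^2/K^2\le\beta K$. Equality forces $\beta$ or $K-\beta$ to be numerically trivial, and an effective numerically trivial divisor is empty. If $K^2=0$ and $K$ is not numerically trivial, then $\beta K=0$ implies $\beta^2\le0$. If $K$ is numerically trivial, both divisors are empty.

In general, write $K=K_0+\sum_jC_j$ and $\beta=\beta_0+\sum_ja_jC_j$. Here $K_0$ and $\beta_0$ come from the minimal model, and the $C_j$ are the total transforms of the exceptional curves. Both $\beta_0$ and $K_0-\beta_0$ are effective. Hence
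\[
\beta(\beta-K)=\beta_0(\beta_0-K_0)-\sum_ja_j(a_j-1)\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $\vd=0$, then $r=\chi(\cO_S)$, and the degree of \eqref{eq:chow} for $i=0$ is
\begin{equation}\label{eq:degree}
\SW(\beta)-(-1)^{\chi(\cO_S)}\SW(K-\beta)=\int_{[P]^{\vir}}c_{1-\chi(\cO_S)}(-E).
\end{equation}
The scheme $H_0$ is a reduced point, so $\SW(0)=1$. This proves (1).

Suppose $e>0$. By Theorem \ref{thm:main}, the invariants of $H^+$ vanish whenever $H^-$ is empty. So (2) and (3) follow from Lemma \ref{lem:hodge} and (1).

If $e=0<p_g$, then $\Pic^0(S)$ is nonreduced, and $p>0$. Its quotient by its reduced subgroup is a nontrivial infinitesimal group scheme. Hence $[P]=p^a[P_{\mathrm{red}}]$ with $a\ge1$, and (4) follows from \eqref{eq:degree}.

If $\chi(\cO_S)=1$ and $q=0$, then \eqref{eq:degree} becomes
\[
\SW(K)=\operatorname{length}\Pic^0(S)-1 .
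\]
Miranda \cite{Mi} constructs minimal surfaces of general type in characteristic $5$ with $p_g=h^1(\cO_S)=1$. They are \'etale quotients of smooth quintic surfaces, so $q=0$. For them $\SW(K)\ge4$, whereas \eqref{eq:DKO} predicts $-1$. This proves (5).
\end{proof}

\section{Cosections in positive characteristic}\label{sec:cosection}

Let $M$ have a perfect obstruction theory. A cosection is a map $\sigma$ from its obstruction sheaf to $\cO_M$. Let $D\subset M$ be the closed set where $\sigma$ is not surjective. Over $\mathbb C$, Kiem and Li \cite{KL} prove that $[M]^{\vir}$ comes from $A_*(D)$. From now on $k$ has characteristic $p>0$.

\begin{exm}\label{ex:cosection}
Let $M\subset\mathbb A^1$ be the zero scheme of $x^p$, with the obstruction theory defined by this equation. Since $d(x^p)=0$, the obstruction sheaf is $\cO_M$. The identity is a cosection with $D=\emptyset$, but $[M]^{\vir}$ has degree $p$.
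\end{exm}

\begin{thm}\label{thm:cosection}
The class $[M]^{\vir}$ lies in the image of $A_*(D)$ modulo $pA_*(M)$.
\end{thm}

\begin{proof}
By the localization sequence we may assume $D=\emptyset$, and we must show that $p$ divides $[M]^{\vir}$. Use the notation of \eqref{eq:cones}, with $Y$ irreducible and $M\ne Y$. The cosection gives a surjection $U_1\to\cO_M$. Its kernel is a subbundle with trivial quotient, so $0^!_{U_1}$ kills every cycle contained in that kernel. It suffices to show that each component of $C$ not contained in the kernel has multiplicity divisible by $p$.

View $\sigma$ as a section of $\ker(U^{-1}\to U^0)$. Its image $\gamma\in\Gamma(I/I^2)$ satisfies $d\gamma=0$ in $\Omega_Y|_M$. Under the smooth surjection in \eqref{eq:cones}, the linear function $\sigma$ on $C$ pulls back to the linear function $\gamma$ on $C_{M/Y}$. So we may instead consider a component $\Gamma$ of $C_{M/Y}$ on which $\gamma$ does not vanish identically.

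Work on an affine open set which meets the image of $\Gamma$. Lift $\gamma$ to $b\in I$, so that $db\in I\Omega_Y$. The normal cone is the divisor $\{u=0\}$ in $\Spec\cO_Y[u,I/u]$, and $\gamma$ is the restriction of $b/u$. By \cite[Example 1.2.3]{Fu}, the multiplicity of $\Gamma$ is
\[
\sum_\nu\nu(u)\,[k(\nu):k(\Gamma)],
\]
where $\nu$ runs over the prime divisors of the normalization lying over $\Gamma$.

In each valuation ring $\cO_\nu$ the element $b/u$ is a unit. Hence $I\cO_\nu=(u)=(b)$, and $db/b$ is a regular form. Write $b=\varepsilon\varpi^{\nu(u)}$, with $\varepsilon$ a unit and $\varpi$ a uniformizer. Then $\nu(u)\,d\varpi/\varpi$ is regular. Since $k$ is perfect, $d\varpi$ is part of a basis of the free module $\Omega_{\cO_\nu/k}$. It follows that $p$ divides $\nu(u)$ for every $\nu$.
\end{proof}

\end{document}
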